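\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,times,enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ol}{\overline}
\newcommand{\brac}[1]{\langle #1 \rangle}
\newcommand{\transpose}{^{\mathrm{T}}}
\newcommand{\defn}{\textbf}

\begin{document}

\title[Counting Nondegenerate Hypermatrices Column by Column]{Counting Nondegenerate $2 \times (k+1) \times k$ Hypermatrices Column by Column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koprowski and Lewis showed that the number of nondegenerate $2 \times (k+1) \times k$ hypermatrices over $\FF_q$ that vanish on a plane partition is $q^{k^2}(q-1)^{2k}f(q)$, where $f$ is a polynomial with nonnegative integer coefficients and $f(1)$ counts hyperrook placements. We give a short proof that uses only elementary linear algebra. It identifies $f$ as a product of $q$-integers, and so it also establishes the formula that they conjectured.
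\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to show that the most basic counting argument of $q$-rook theory works for hypermatrices of format $2 \times (k+1) \times k$. We first recall how it goes for matrices.

Let $\alpha_1 \leq \cdots \leq \alpha_n$ be integers with $j \leq \alpha_j \leq n$, and consider the invertible $n \times n$ matrices over $\FF_q$ whose $j$th column is supported in the top $\alpha_j$ rows. When the columns are chosen from left to right, column $j$ must avoid the $q^{j-1}$ vectors spanned by its predecessors, so there are $\prod_j (q^{\alpha_j} - q^{j-1})$ such matrices. In the same way, there are $\prod_j (\alpha_j - j + 1)$ placements of $n$ non-attacking rooks on the permitted squares. These formulas are the full-rank cases of results of Haglund \cite{haglund} and of Goldman, Joichi, and White \cite{gjw}, respectively.

For hypermatrices, the role of invertibility is played by \emph{nondegeneracy}, the nonvanishing of the hyperdeterminant \cite{gkz}. Aitken \cite{aitken} counted the nondegenerate $2 \times (k+1) \times k$ hypermatrices over $\FF_q$ by showing that they form one orbit of $\GL_{k+1}(\FF_q) \times \GL_k(\FF_q)$. Koprowski and Lewis \cite{kl} then required the entries in a plane partition $P = \brac{\lambda,\mu}$ to vanish. Writing $[n]_q = 1 + q + \cdots + q^{n-1}$, they conjectured that the count is $q^{k^2}(q-1)^{2k} f_P(q)$, where
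\begin{equation}\label{eq:f}
f_P(q) = \prod_{j=1}^{k} [k+2-j-\lambda_j]_q \, [k+1-j-\mu_j]_q .
\end{equation}
Their main theorem is a weak form of this conjecture: the count is $q^{k^2}(q-1)^{2k} f(q)$ for \emph{some} polynomial $f$ with nonnegative integer coefficients, and $f(1) = f_P(1)$ is the number of \emph{hyperrook placements} that avoid $P$. Their proof, the only one we know of, combines Aitken's orbit theorem with two Bruhat decompositions. This produces a system of quadratic equations in each cell, which they solve by means of an acyclic digraph on the variables. The hyperrook placements are counted separately, by a recursive bijection on long cycles.

We replace all of these steps by a left-to-right count. The one additional fact needed is that, once the earlier columns of both faces and the $j$th column of the front face have been chosen, exactly $q^j$ vectors are forbidden as the $j$th column of the back face. This fact is known in another language. It is the main lemma of Arora, Ram, and Venkateswarlu \cite[Lemma~2.10 and Cor.~2.11]{arv} on unimodular matrix polynomials, which refines an enumeration of Helmke, Jordan, and Lieb \cite{hjl}. The proof in \cite{arv} uses the Brunovsk\'y canonical form from control theory and a count of coprime tuples of polynomials. We prove it instead by a short induction, so that no result from the literature is assumed. What is new here is that proof, together with the observation that the lemma applies in the presence of a plane partition.

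Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:product}, we prove the lemma just described and deduce the conjectured product formula (Theorem~\ref{thm:product}). In Section~\ref{sec:rooks}, we count hyperrook placements in the same order, which completes the proof of the theorem of Koprowski and Lewis (Theorem~\ref{thm:KL}). Section~\ref{sec:remarks} consists of two remarks that are not needed for the proof.

\section{Nondegeneracy and Plane Partitions}\label{sec:prelim}

Fix an integer $k \geq 1$ and a prime power $q$. We write $[n] = \{1, \ldots, n\}$, we let $e_1, \ldots, e_{k+1}$ be the standard basis of $\FF_q^{k+1}$, and we let $V_n$ be the span of $e_1, \ldots, e_n$.

A \defn{hypermatrix} of format $2 \times (k+1) \times k$ is a pair $(A,B)$ of $(k+1) \times k$ matrices over $\FF_q$, called its \defn{front face} and \defn{back face}. By the definition of the hyperdeterminant (see \cite[Ch.~14, \S1]{gkz}, or \cite[Def.~1.1]{aitken} for an arbitrary field), it vanishes at $(A,B)$ exactly when the trilinear form $u\transpose(sA+tB)v$ has a critical point over $\ol{\FF}_q$ with each of the vectors $(s,t)$, $u$, $v$ nonzero. The equations for a critical point are
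\begin{equation}\label{eq:critical}
(sA+tB)v = 0, \qquad u\transpose(sA+tB) = 0, \qquad u\transpose A v = u\transpose B v = 0 .
\end{equation}
The hypermatrix is \defn{degenerate} if such a point exists, and \defn{nondegenerate} otherwise. We will see that only the first equation matters, so we give it a name that makes sense for any number of columns.

\begin{definition}\label{def:injective}
A pair $(A,B)$ of $(k+1) \times j$ matrices over $\FF_q$ is \defn{injective} if $(sA+tB)v \neq 0$ for all nonzero $(s,t) \in \ol{\FF}_q^{\,2}$ and all nonzero $v \in \ol{\FF}_q^{\,j}$.
\end{definition}

Applying the same invertible column operations to $A$ and $B$ does not affect injectivity. If $(A,B)$ is injective, then $A$ has linearly independent columns, and the pair stays injective when the same columns are deleted from both matrices. The pair with no columns is injective.

The following criterion is standard (see \cite[Ch.~14, \S3]{gkz} and \cite[Lemma~2.3]{aitken}). We include its proof for completeness.

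\begin{lemma}\label{lem:criterion}
A $2 \times (k+1) \times k$ hypermatrix is nondegenerate if and only if it is injective.
\end{lemma}
\begin{proof}
For an injective pair, the first equation in \eqref{eq:critical} has no solution with $(s,t)$ and $v$ nonzero. Conversely, suppose that it has one. Then the columns of $sA+tB$ span a space of dimension at most $k-1$, and $Av$, $Bv$ span a space of dimension at most $1$. Some nonzero $u \in \ol{\FF}_q^{\,k+1}$ is orthogonal to both spaces, and this $u$ satisfies the remaining equations.
\end{proof}

Next we describe the patterns of zeros, in the terminology of \cite{kl}.

\begin{definition}
A \defn{plane partition} $P = \brac{\lambda,\mu}$ consists of two weakly decreasing sequences $\lambda, \mu \in \{0, \ldots, k+1\}^k$ with $\mu_j \leq \lambda_j$ for all $j$. Put
\[
\alpha_j = k+1-\lambda_j \qquad \text{and} \qquad \beta_j = k+1-\mu_j .
\]
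A hypermatrix $(A,B)$ \defn{respects} $P$ if, for each $j \in [k]$, column $j$ of $A$ lies in $V_{\alpha_j}$ and column $j$ of $B$ lies in $V_{\beta_j}$. We write $P \subseteq \Delta$ if $\lambda_j \leq k+1-j$ and $\mu_j \leq k-j$ for all $j$.
\end{definition}

Thus for $P \subseteq \Delta$ we have
\begin{equation}\label{eq:nested}
\alpha_1 \leq \cdots \leq \alpha_k, \qquad \beta_1 \leq \cdots \leq \beta_k, \qquad j \leq \alpha_j \leq \beta_j, \qquad j < \beta_j,
\end{equation}
and \eqref{eq:f} reads $f_P(q) = \prod_{j=1}^k [\alpha_j - j + 1]_q \, [\beta_j - j]_q$.

\section{The Product Formula}\label{sec:product}

The goal of this section is the following theorem, which is \cite[Conj.~3.1]{kl}.

\begin{thm}\label{thm:product}
Let $P \subseteq \Delta$. The number of nondegenerate $2 \times (k+1) \times k$ hypermatrices over $\FF_q$ that respect $P$ equals
\[
\prod_{j=1}^{k} (q^{\alpha_j} - q^{j-1})(q^{\beta_j} - q^{j}) = q^{k^2}(q-1)^{2k} f_P(q).
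\]
\end{thm}

We first count the ways in which adding a column can destroy injectivity. The statement is equivalent to \cite[Lemma~2.10]{arv}. The proof finds either an eigenvector or a pivot, an alternative that also underlies Aitken's elimination algorithm \cite[\S2]{aitken}.

\begin{lemma}\label{lem:extend}
Let $j \geq 1$, and let $a_1, \ldots, a_j$ and $b_1, \ldots, b_{j-1}$ be vectors in a subspace $W$ of $\FF_q^{k+1}$. Suppose that $a_1, \ldots, a_j$ are linearly independent and that the pair $([a_1 \mid \cdots \mid a_{j-1}], [b_1 \mid \cdots \mid b_{j-1}])$ is injective. Call $b \in W$ \defn{bad} if the pair
\[
A = [a_1 \mid \cdots \mid a_{j-1} \mid a_j], \qquad B = [b_1 \mid \cdots \mid b_{j-1} \mid b]
\]
is not injective. Then $W$ contains exactly $q^j$ bad vectors.
\end{lemma}
\begin{proof}
Since $A$ has independent columns, injectivity cannot fail with $t = 0$. Hence $b$ is bad if and only if
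\begin{equation}\label{eq:eigen}
Bv = \theta Av \quad \text{for some } \theta \in \ol{\FF}_q \text{ and some nonzero } v \in \ol{\FF}_q^{\,j}.
\end{equation}
Let $U \subseteq W$ be the span of $a_1, \ldots, a_j$. We use induction on $j$. The base case $j = 1$ falls under Case~1.

\smallskip
\emph{Case 1: all of $b_1, \ldots, b_{j-1}$ lie in $U$.} We show that the bad vectors are the $q^j$ elements of $U$. If $b \in U$, then $B = AC$ for some $j \times j$ matrix $C$, and any eigenvector of $C$ over $\ol{\FF}_q$ satisfies \eqref{eq:eigen}. Conversely, if \eqref{eq:eigen} holds, then $v_j \neq 0$, because the first $j-1$ columns form an injective pair. Solving \eqref{eq:eigen} for $b$ shows that $[A \mid b]$ has rank $j$ over $\ol{\FF}_q$. It has the same rank over $\FF_q$, so $b \in U$.

\smallskip
\emph{Case 2: some $b_i$ lies outside $U$.} Choose a row vector $\varphi$ over $\FF_q$ with $\varphi A = 0$ and $\varphi b_i \neq 0$. Simultaneous column operations on the first $j-1$ columns change neither the hypotheses nor the set of bad vectors, so we may assume that
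\[
\varphi b_1 = 1 \qquad \text{and} \qquad \varphi b_2 = \cdots = \varphi b_{j-1} = 0 .
\]
Let $W' = \{w \in W : \varphi w = 0\}$. Each $b \in W$ is uniquely of the form $c b_1 + b'$ with $c \in \FF_q$ and $b' \in W'$. Fix $c$, and in both $A$ and $B$ subtract $c$ times the first column from the last. Now $\varphi A = 0$ and $\varphi B = (1, 0, \ldots, 0)$, so every solution of \eqref{eq:eigen} has $v_1 = 0$. We may therefore delete the first column: $b$ is bad if and only if the pair
\[
[a_2 \mid \cdots \mid a_{j-1} \mid a_j - c a_1], \qquad [b_2 \mid \cdots \mid b_{j-1} \mid b']
\]
is not injective. Here all the columns lie in $W'$, the first matrix has independent columns, and the first $j-2$ columns form an injective pair. By induction, injectivity fails for exactly $q^{j-1}$ vectors $b' \in W'$. Summing over the $q$ values of $c$ gives $q^j$.
\end{proof}

\begin{example}
The bad vectors need not form a subspace. Take $j = 2$, $W = \FF_q^3$, and $(a_1, a_2, b_1) = (e_1, e_2, e_3)$. The proof shows that the bad vectors are $c e_3 + \theta(e_2 - c e_1)$ with $c, \theta \in \FF_q$. These are the $q^2$ points $(x,y,z)$ of the surface $x + yz = 0$.
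\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:criterion}, we must count the injective pairs $(A,B)$ that respect $P$. The first $j$ columns of an injective pair form an injective pair, so we may choose the columns $a_1, b_1, a_2, b_2, \ldots, a_k, b_k$ in this order, requiring injectivity after each $b_j$.

Suppose that the first $j-1$ columns of both faces have been chosen. The vector $a_j$ must lie in $V_{\alpha_j}$ and outside the span of $a_1, \ldots, a_{j-1}$. By \eqref{eq:nested}, this span is a $(j-1)$-dimensional subspace of $V_{\alpha_j}$, so there are $q^{\alpha_j} - q^{j-1}$ choices for $a_j$. Again by \eqref{eq:nested}, all of $a_1, \ldots, a_j, b_1, \ldots, b_{j-1}$ lie in $V_{\beta_j}$. Lemma~\ref{lem:extend} with $W = V_{\beta_j}$ then gives $q^{\beta_j} - q^j$ choices for $b_j$. Step $j$ can thus be carried out in
\[
(q^{\alpha_j} - q^{j-1})(q^{\beta_j} - q^j) = q^{2j-1}(q-1)^2 \, [\alpha_j - j + 1]_q \, [\beta_j - j]_q
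\]
ways, whatever the earlier choices were. The theorem follows on multiplying over $j$, since $\sum_{j=1}^k (2j-1) = k^2$.
\end{proof}

\section{Hyperrook placements and the theorem of Koprowski and Lewis}\label{sec:rooks}

In this section we finish the proof of the main theorem of \cite{kl}.

\begin{thm}[{\cite[Thm.~4.1]{kl}}]\label{thm:KL}
For each $P = \brac{\lambda,\mu} \subseteq \Delta$, there is a polynomial $f$ with nonnegative integer coefficients that has the following two properties.
\begin{enumerate}[label=(\alph*)]
\item For every prime power $q$, exactly $q^{k^2}(q-1)^{2k} f(q)$ nondegenerate hypermatrices over $\FF_q$ respect $P$.
\item The number of hyperrook placements that respect $P$ is
\[
f(1) = \prod_{j=1}^{k} (k+2-j-\lambda_j)(k+1-j-\mu_j).
\]
\end{enumerate}
\end{thm}

The objects in part (b) are defined as follows.

\begin{definition}[{\cite[Def.~4.2]{kl}}]
Let $E = ([e_1 \mid \cdots \mid e_k], [e_2 \mid \cdots \mid e_{k+1}])$. A \defn{hyperrook placement} is a hypermatrix obtained from $E$ by permuting rows and permuting columns, in the same way in both faces.
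\end{definition}

Suppose that column $j$ of a hypermatrix is $e_{x_j}$ in the front face and $e_{y_j}$ in the back face, for each $j \in [k]$. We record it as the digraph on $[k+1]$ whose $j$th arc is $x_j \to y_j$. The digraph of $E$ is the path $1 \to 2 \to \cdots \to k+1$. Permuting rows renames the vertices, and permuting columns renumbers the arcs. Hence \emph{hyperrook placements correspond bijectively to sequences of $k$ arcs that, in some order, form a directed path through all of $[k+1]$}. A placement respects $P$ if and only if $x_j \leq \alpha_j$ and $y_j \leq \beta_j$ for all $j$.

\begin{example}
The hyperrook placement
\[
\begin{bmatrix} 0&0&0\\ 1&0&0\\ 0&1&0\\ 0&0&1 \end{bmatrix}
\begin{bmatrix} 1&0&0\\ 0&0&1\\ 0&0&0\\ 0&1&0 \end{bmatrix}
\]
has arcs $2 \to 1$, $3 \to 4$, $4 \to 2$, which form the path $3 \to 4 \to 2 \to 1$.
\end{example}

The next proof uses a device familiar from cycle-counting rook theory \cite{cg, dworkin}: rooks are read as arcs, and at each step exactly one otherwise available choice would close a cycle.

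\begin{prop}\label{prop:rooks}
If $P \subseteq \Delta$, then exactly $\prod_{j=1}^k (\alpha_j - j + 1)(\beta_j - j)$ hyperrook placements respect $P$.
\end{prop}
\begin{proof}
We choose $x_1, y_1, \ldots, x_k, y_k$ in this order, keeping the digraph a disjoint union of directed paths. (An isolated vertex counts as a path.) This condition is necessary, because it holds for every subgraph of a directed path. It is sufficient, because a disjoint union of paths with $k+1$ vertices and $k$ arcs is a single path.

Suppose that $j-1$ arcs have been chosen. The next arc must lead from the last vertex of one path to the first vertex of another. So $x_j$ may be any element of $[\alpha_j]$ other than $x_1, \ldots, x_{j-1}$. These are distinct and lie in $[\alpha_j]$ by \eqref{eq:nested}, which leaves $\alpha_j - j + 1$ choices. Also by \eqref{eq:nested}, the set $[\beta_j]$ contains $x_j$ and both ends of every earlier arc. It is therefore the union of $\beta_j - (j-1)$ of the paths, one of which ends at $x_j$. The first vertices of the others are the $\beta_j - j$ choices for $y_j$.
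\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
Take $f = f_P$. By \eqref{eq:nested}, it is a product of polynomials $[n]_q$ with $n \geq 1$, so its coefficients are nonnegative integers. Part (a) is Theorem~\ref{thm:product}, and part (b) is Proposition~\ref{prop:rooks}.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

\subsection{Recognizing hyperrook placements}

Koprowski and Lewis ask for a description of hyperrook placements that does not refer to a group action \cite[\S5.3]{kl}. The digraphs of Section~\ref{sec:rooks} provide one. Place $k$ non-attacking rooks on each of the two faces. Every vertex then has in-degree and out-degree at most $1$, so the digraph is a disjoint union of paths and cycles, and it is a single path exactly when it has no cycle. Thus the rooks form a hyperrook placement if and only if, for every nonempty set $J$ of columns, the rooks of both faces in those columns together occupy more than $|J|$ rows.

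\subsection{The cell decomposition}

The longer proof in \cite{kl} yields something beyond the statement of Theorem~\ref{thm:KL} that ours does not. It partitions the nondegenerate hypermatrices respecting $P$ into cells indexed by hyperrook placements, and so writes $f$ as the generating function of a statistic on these placements \cite[\S5.1]{kl}. By Theorem~\ref{thm:product}, that generating function equals $f_P$. It would be interesting to see this factorization directly from the statistic.

\begin{thebibliography}{GKZ94}

\bibitem[Ait16]{aitken}
C.~Aitken.
\newblock Nondegenerate $2 \times k \times (k+1)$ hypermatrices.
\newblock arXiv:1606.04532, 2016.

\bibitem[ARV21]{arv}
A.~Arora, S.~Ram, and A.~Venkateswarlu.
\newblock Unimodular polynomial matrices over finite fields.
\newblock \emph{J. Algebraic Combin.}, 53, 2021. Numbering as in arXiv:1907.04642.

\bibitem[CG95]{cg}
F.~R.~K. Chung and R.~L. Graham.
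\newblock On the cover polynomial of a digraph.
\newblock \emph{J. Combin. Theory Ser. B}, 65:273--290, 1995.

\bibitem[Dwo97]{dworkin}
M.~Dworkin.
\newblock Factorization of the cover polynomial.
\newblock \emph{J. Combin. Theory Ser. B}, 71:17--53, 1997.

\bibitem[GJW75]{gjw}
J.~R. Goldman, J.~T. Joichi, and D.~E. White.
\newblock Rook theory. I. Rook equivalence of Ferrers boards.
\newblock \emph{Proc. Amer. Math. Soc.}, 52:485--492, 1975.

\bibitem[GKZ94]{gkz}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky.
\newblock \emph{Discriminants, Resultants, and Multidimensional Determinants}.
\newblock Birkh\"auser, Boston, 1994.

\bibitem[Hag98]{haglund}
J.~Haglund.
\newblock $q$-rook polynomials and matrices over finite fields.
\newblock \emph{Adv. in Appl. Math.}, 20:450--487, 1998.

\bibitem[HJL16]{hjl}
U.~Helmke, J.~Jordan, and J.~Lieb.
\newblock Probability estimates for reachability of linear systems defined over finite fields.
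\newblock \emph{Adv. Math. Commun.}, 10:63--78, 2016.

\bibitem[KL26]{kl}
B.~Koprowski and J.~B. Lewis.
\newblock Enumeration of nondegenerate $2 \times (k+1) \times k$ hypermatrices.
\newblock arXiv:2602.22129, 2026.

\end{thebibliography}

\end{document}
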